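\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\oo}{\circ}
\newcommand{\dd}{\partial}
\newcommand{\dg}[1]{{|#1|}}
\newcommand{\id}{\mathsf{1}}
\newcommand{\Fr}[1]{\mathbb{F}(#1)}
\newcommand{\ucat}{\mathsf{C}}
\newcommand{\oA}{\mathcal{A}}
\newcommand{\oB}{\mathcal{B}}
\newcommand{\oC}{\mathcal{C}}
\newcommand{\oCres}{\mathcal{C}_\infty}
\newcommand{\oDres}{\mathcal{D}_\infty}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\chir}[1]{[\![#1]\!]}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

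\title{On resolutions of diagrams of algebras:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of M.~Doubek's theorem on free resolutions of the
coloured operad for diagrams of algebras. The proof uses neither spectral
sequences nor Koszulity, and it applies to every operad with a minimal
resolution generated in arities $\geq 2$.
\end{abstract}

\section{Introduction}

The deformation complex of an algebra over an operad, together with its
$L_\infty$-structure, can be read off from a free resolution of that operad
\cite{IB}. For diagrams of $\oA$-algebras indexed by a small category $\ucat$,
the operad in question is a coloured operad $\oA_\ucat$; examples are worked
out in \cite{FMY}. One would like to assemble a resolution of $\oA_\ucat$ from
a resolution of $\oA$ and a resolution of $\ucat$.

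M.~Markl \cite{HDA} studied this problem for a morphism, a homotopy and an
isomorphism, and conjectured a general answer. A single morphism of algebras
over a Koszul operad is also treated in \cite{MV} and \cite{DP}. For arbitrary
$\ucat$, M.~Doubek \cite[Theorem 3.15]{Do} established a weakened form of the
conjecture when $\oA$ is Koszul and its generating operations share one arity
and one degree. His is the only proof we know of. It computes the homology by
three nested spectral sequences, the innermost of which needs a substitute for
convergence. It then builds the differential by obstruction theory, and places
the correction terms in the required ideal by counting arities and degrees.
This count is the reason for the hypotheses on $\oA$.

We prove the same conclusion without these hypotheses, see Theorem~\ref{MAIN}.
The idea is to treat the principal part $d$ of the differential first, as a
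differential in its own right. One explicit homotopy removes everything in a
tree between the root and the first non-unary vertex, and the homology of $d$
follows by induction on arity. We then correct $d$ one generator at a time.
The corrections lie in the required ideal for a trivial reason: $d$ vanishes
on a complement of that ideal.

The generators, the principal part, the auxiliary operad $\Fr{X}_\ucat$ and the
filtration by the number of non-unary vertices all come from \cite{HDA} and
\cite{Do}, where trees are also decomposed at the root. Our homotopy is an
operadic form of the classical contraction of the length one resolution of a
module over a tensor algebra, cf.\ \cite{CQ}. Perturbing the differential of a
free resolution is a standard method, familiar from the filtered models of
\cite{HS} and used for operads in \cite[Section 4]{DK} and in V.~Dotsenko's
appendix to \cite{KT}. No result of these papers is assumed below.

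\bigskip

\textbf{Section \ref{SectionBasics}} fixes the notation and records the
K\"unneth formula in the form we need.

\textbf{Section \ref{SectionStatement}} introduces the ingredients of the
resolution, states the theorem and compares it with the one in \cite{Do}.

\textbf{Section \ref{SectionProof}} contains the proof. In Section
\ref{SectionDiscussion}, which the proof does not use, we show by an example
that the ideal in the theorem cannot be replaced by the conjectured smaller
one.

\section{Basics} \label{SectionBasics}

\subsection{Conventions}

\begin{itemize}
\item The ground field $k$ has characteristic $0$. Complexes are
non-negatively graded, differentials have degree $-1$, and the Koszul sign rule
applies. The degree of $x$ is $\dg{x}$, and $\uparrow$ raises degrees by one.
A \emph{quism} is a quasi-isomorphism.
\item Operads are symmetric. A $V$-operad is an operad with set of colours $V$,
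and likewise for $V$-$\Sigma$-modules. Their maps preserve colours. We write
$\oo$ for the composition product; see \cite{LV} for the background.
\item If $a$ has arity $n$ and $T=T_1\ot\cdots\ot T_n$, then $aT$ is the
composite of $a$ with $T_1,\ldots,T_n$.
\item $\Fr{Y}$ is the free operad on $Y$. It is spanned by trees whose vertices
are labelled by $Y$. A \emph{free resolution} is a quism of dg operads with
source $(\Fr{Y},\dd)$. It is \emph{minimal} if $\dd Y$ lies in the span of
trees with at least two vertices.
\end{itemize}

\subsection{K\"unneth formula}

\begin{lemma} \label{Kunneth}
Let $Y$ be a graded $V$-$\Sigma$-module with $Y(0)=Y(1)=0$. Let $g:U\to U'$ be
a map of dg $V$-$\Sigma$-modules with $U(0)=U'(0)=0$. If $g$ is a quism in
arities $<n$, then $Y\oo g$ is a quism in arity $n$.
\end{lemma}

\begin{proof}
The complex $(Y\oo U)(n)$ is built from the colour components of $Y(m)$ and
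$U(n_1),\ldots,U(n_m)$ by tensor products, direct sums and coinvariants of
finite groups. Here $m\geq2$, $n_i\geq1$ and $\sum n_i=n$, so every $n_i<n$.
All three operations preserve quisms in characteristic $0$.
\end{proof}

\section{Statement of main theorem} \label{SectionStatement}

\subsection{Resolution of category}

Let $\ucat$ be a small category with set of objects $V$. Its linear span $\oC$
is a $V$-operad concentrated in arity $1$ and degree $0$. Fix a free resolution
$$\phi_\oC:\oCres=(\Fr{F},\dd)\xrightarrow{\ \sim\ }(\oC,0),$$
where $F=\bigoplus_{j\geq0}F_j$ is concentrated in arity $1$. We write
$\oCres(v,w)$ for the component with input colour $v$ and output colour $w$,
and put $I(r)=v$, $O(r)=w$ for its elements $r$. For degree reasons,
$\dd F_0=0$ and $\phi_\oC$ is surjective and vanishes in positive degrees.

\begin{assumption} \label{Ass}
$F_0$ has a basis $M$, compatible with the colours, whose elements are sent by
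$\phi_\oC$ to morphisms of $\ucat$.
\end{assumption}

\subsection{\texorpdfstring{The maps $\chir{-}_n$}{The maps [[-]]}}

Tensor powers of $\oCres$ are composed factorwise. Let
$\Delta_n:\oC\to\oC^{\ot n}$ be the linear map with $\Delta_n(c)=c^{\ot n}$ for
each morphism $c$ of $\ucat$. The following maps are those of
\cite[Lemma 3.6]{Do}; we include their construction for completeness.

\begin{lemma} \label{chiral}
For each $n\geq2$ there are chain maps
$\chir{-}_n:\oCres(v,w)\to\oCres(v,w)^{\ot n}$ with $\Sigma_n$-invariant values
such that
$$\chir{rr'}_n=\chir{r}_n\chir{r'}_n,\qquad \chir{\id_v}_n=\id_v^{\ot n},\qquad
\chir{f}_n=f^{\ot n}\quad(f\in M).$$
Any such maps satisfy
\begin{equation} \label{Diagonal}
\phi_\oC^{\ot n}\chir{r}_n=\Delta_n\phi_\oC(r).
\end{equation}
\end{lemma}

\begin{proof}
Both sides of \eqref{Diagonal} are multiplicative, agree on $M$ and on
identities, and vanish in positive degrees. So \eqref{Diagonal} holds wherever
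$\chir{-}_n$ has been defined. The given formulas define $\chir{-}_n$ on
$\Fr{F_0}$. Suppose it is defined on $\Fr{F_{<j}}$ and let $f$ be a basis
element of $F_j$. By \eqref{Diagonal}, the invariant cycle $\chir{\dd f}_n$ is
killed by the quism $\phi_\oC^{\ot n}$, so it equals $\dd b$ for some $b$. Let
$\chir{f}_n$ be the $\Sigma_n$-average of $b$, and extend multiplicatively.
\end{proof}

From now on, any one choice of these maps is fixed.

\subsection{Operad of diagrams}

\begin{definition}
For a dg operad $\oA$, let $\oA_\ucat$ be the free product of $\oC$ and of
copies $\oA_v$ of $\oA$, one in each colour $v\in V$, modulo the relations
$$c\,a_v=a_w\,c^{\ot n}\qquad\text{for } a\in\oA(n)\text{ and morphisms }
c:v\to w \text{ of }\ucat.$$
The differential is induced by that of $\oA$.
\end{definition}

Algebras over $\oA_\ucat$ are functors from $\ucat$ to $\oA$-algebras. The
following normal form is well known, cf.\ \cite[Proposition 5]{HDA} and
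\cite[Lemma 3.12]{Do}.

\begin{lemma} \label{NormalForm}
The map $a\ot c_1\ot\cdots\ot c_n\mapsto a_v(c_1\ot\cdots\ot c_n)$ is an
isomorphism of complexes
$$\oA(n)\ot\oC(v_1,v)\ot\cdots\ot\oC(v_n,v)\longrightarrow
\oA_\ucat\binom{v}{v_1,\ldots,v_n}.$$
Thus $\oA_\ucat\cong\big(\bigoplus_v\oA_v\big)\oo\oC$, and the functor
$\oA\mapsto\oA_\ucat$ preserves quisms.
\end{lemma}

\begin{proof}
The relations let us move all morphisms to the leaves, so the map is onto.
Tuples of morphisms with a common target form a $V$-operad in sets, with
$$(c_1,\ldots,c_n)\oo_i(c'_1,\ldots,c'_m)=
(c_1,\ldots,c_{i-1},c_ic'_1,\ldots,c_ic'_m,c_{i+1},\ldots,c_n).$$
The sources of our maps form the aritywise tensor product of $\oA$ with the
span of this operad. The assignments $a_v\mapsto a\ot\id_v^{\ot n}$ and
$c\mapsto\id\ot c$ respect the relations, so they define an operad morphism
from $\oA_\ucat$ to this product. It is a left inverse of our map.
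\end{proof}

\subsection{Main theorem}

Let $\oA$ be a dg operad with a minimal resolution
$\phi_\oA:(\Fr{X},\dd)\to\oA$ such that $X(0)=X(1)=0$. Put
$$X_V:=X\ot k\langle V\rangle,\qquad X_F:={\uparrow}X\ot F,\qquad
\oDres:=\Fr{X_V\op F\op X_F},$$
the symmetric groups acting on the factor $X$. The generator $x_v:=x\ot v$ has
degree $\dg{x}$, and all its colours are $v$. The generator
$x_f:={\uparrow}x\ot f$ has degree $\dg{x}+\dg{f}+1$, output colour $O(f)$ and
all input colours $I(f)$. For $a\in\Fr{X}$, let $a_v$ be its copy in colour
$v$. Finally, for $n\geq2$, let
$$\cI^{<n}\subset\Fr{X_V(<n)\op F\op X_F(<n)}$$
be the ideal generated by $F_{\geq1}\op X_F(<n)$.

\begin{definition}
Let $\theta:\oCres\to\oDres(n)$ be a linear map of degree $e$ that sends
$\oCres(v,w)$ to the component with output colour $w$ and all input colours
$v$. We call $\theta$ a \textbf{twisted derivation} if
$$\theta(rr')=\theta(r)\chir{r'}_n+(-1)^{e\dg{r}}\,r\,\theta(r').$$
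As $\oCres$ is free, a twisted derivation is determined by its values on $F$,
and these can be prescribed at will. For $x\in X(n)$, let $\cP(x,-)$ be the
twisted derivation of degree $\dg{x}+1$ with $\cP(x,f)=x_f$. Explicitly,
$\cP(x,\id_v)=0$ and
$$\cP(x,f_1\cdots f_m)=\sum_{i=1}^m(-1)^{(\dg{x}+1)\dg{f_1\cdots f_{i-1}}}
f_1\cdots f_{i-1}\,x_{f_i}\chir{f_{i+1}\cdots f_m}_n.$$
\end{definition}

\begin{theorem} \label{MAIN}
The $V$-operad $\oDres$ has a differential of the form
\begin{align*}
\dd x_v&=(\dd x)_v,\\
\dd f&=\text{the differential of $f$ in }\oCres,\\
\dd x_f&=(-1)^{1+\dg{x}}\cP(x,\dd f)+(-1)^{1+\dg{x}\dg{f}}fx_{I(f)}
+x_{O(f)}\chir{f}_n+\omega(x,f)
\end{align*}
for $x\in X(n)$, $v\in V$, $f\in F$, with $\omega(x,f)\in\cI^{<n}(n)$, such that
$$\Phi(x_v)=\phi_\oA(x)_v,\qquad\Phi(f)=\phi_\oC(f),\qquad\Phi(x_f)=0$$
defines a free resolution $\Phi:(\oDres,\dd)\to\oA_\ucat$. This resolution is
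minimal if and only if $\oCres$ is.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.15]{Do}. Indeed, if $\oA$ is Koszul with
generating operations of arity $\geq2$, then its minimal resolution, the cobar
construction on the Koszul dual cooperad, has $X(0)=X(1)=0$. Assumption
\ref{Ass} follows from the first of the two conditions in
\cite[Assumptions 3.1]{Do}, and we do not need the second.

If $F=F_0$, then $\cI^{<n}$ is generated by $X_F(<n)$ alone. For a single arrow
we thus obtain \cite[Theorem 7]{HDA} for every $\oA$ as above. This settles the
last step of Markl's proof, which was questioned in \cite[Remark 3.16]{Do}.
\end{remark}

\section{Proof of main theorem} \label{SectionProof}

\subsection{Lemmas}

Let $\oB:=\Fr{X}_\ucat$, and define a surjective morphism of graded $V$-operads
$$\phi:\oDres\to\oB,\qquad \phi(x_v)=x_v,\quad\phi(f)=\phi_\oC(f),\quad
\phi(x_f)=0.$$
For $x\in X(n)$ and $r\in\oCres$, put
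$$\cQ(x,r):=x_{O(r)}\chir{r}_n-(-1)^{\dg{x}\dg{r}}\,r\,x_{I(r)}.$$
Both $\cP$ and $\cQ$ are $\Sigma_n$-equivariant in $x$, since the values of
$\chir{-}_n$ are invariant. So there is a derivation $d$ of $\oDres$, the
\textbf{principal part}, with
$$dx_v=0,\qquad df=\dd f,\qquad dx_f=\cQ(x,f)-(-1)^{\dg{x}}\cP(x,\dd f).$$
The last formula of the theorem now reads $\dd x_f=dx_f+\omega(x,f)$.

\begin{lemma} \label{Formula}
For all $x\in X(n)$ and $r\in\oCres$,
\begin{equation} \label{Key}
d\cP(x,r)+(-1)^{\dg{x}}\cP(x,\dd r)=\cQ(x,r).
\end{equation}
Moreover, $d^2=0$ and $\phi d=0$.
\end{lemma}

\begin{proof}
As functions of $r$, both sides of \eqref{Key} are twisted derivations of
degree $\dg{x}$. The left side is the graded commutator of the twisted
derivation $\cP(x,-)$ with $d$, and the right side is an inner derivation. They
agree on $F$ by the definition of $d$, so they are equal.

Since $dx_v=0$ and $\chir{-}_n$ is a chain map,
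$d\cQ(x,f)=(-1)^{\dg{x}}\cQ(x,\dd f)$. By \eqref{Key},
$d\cP(x,\dd f)=\cQ(x,\dd f)$. Hence $d^2x_f=0$. Next, $\phi\cP=0$ by the
definition of $\phi$, and $\phi\cQ=0$ by \eqref{Diagonal} and the relations of
$\oB$. Hence $\phi dx_f=0$. On the remaining generators both claims are clear.
\end{proof}

\begin{lemma} \label{Principal}
$\phi:(\oDres,d)\to(\oB,0)$ is a quism.
\end{lemma}

\begin{proof}
A tree of arity $\geq2$ has a non-unary vertex nearest to the root. Cutting at
the inputs of this vertex gives
$$\oDres(\geq2)=\oCres\oo(X_V\op X_F)\oo\oDres.$$
Let $N:=X_V\oo\oDres$ be the span of those trees whose root vertex itself
belongs to $X_V$. It is a subcomplex, on which $d$ acts through the factor
$\oDres$ only. Define equivariant endomorphisms $s$ and $\pi$ of
$\oDres(\geq2)$ by
\begin{align*}
s(rx_vT)&:=-(-1)^{\dg{x}\dg{r}}\,\cP(x,r)\,T, & s(rx_fT)&:=0,\\
\pi(rx_vT)&:=(-1)^{\dg{x}\dg{r}}\,x_{O(r)}\chir{r}_n\,T, & \pi(rx_fT)&:=0,
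\end{align*}
where $r\in\oCres$, $x\in X(n)$ and $T\in\oDres^{\ot n}$. Then $\pi$ is a
projection onto $N$. We claim that
\begin{equation} \label{Homotopy}
ds+sd=\id-\pi.
\end{equation}
The maps $s$ and $\pi$ commute with grafting trees onto the leaves. So does
$ds+sd$, because $s$ is odd and the two terms containing $dT$ cancel. It is
therefore enough to test \eqref{Homotopy} on $rx_v$ and $rx_f$. By \eqref{Key},
\begin{align*}
(ds+sd)(rx_v)&=-(-1)^{\dg{x}\dg{r}}\big(d\cP(x,r)+(-1)^{\dg{x}}\cP(x,\dd r)\big)\\
&=-(-1)^{\dg{x}\dg{r}}\cQ(x,r)=rx_v-\pi(rx_v).
\end{align*}
Since $s$ kills $rx_f$, $(\dd r)x_f$ and $r\,\cP(x,\dd f)$, we also have
\begin{align*}
(ds+sd)(rx_f)&=(-1)^{\dg{r}}s\big(r\,\cQ(x,f)\big)\\
&=(-1)^{\dg{r}(\dg{x}+1)}\big(\cP(x,rf)-\cP(x,r)\chir{f}_n\big)=rx_f.
\end{align*}
This proves \eqref{Homotopy}. Consequently $\pi$ is a chain map, and
$N\hookrightarrow\oDres(\geq2)$ is a homotopy equivalence.

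Now we use induction on the arity $n$. Both operads vanish in arity $0$, and in
arity $1$ the map $\phi$ is $\phi_\oC$. Lemma \ref{NormalForm} and the
decomposition $\Fr{X}=k\id\op X\oo\Fr{X}$ give $\oB(\geq2)=X_V\oo\oB$. Under
this identification, the restriction of $\phi$ to $N$ is $X_V\oo\phi$. If
$\phi$ is a quism in arities $<n$, where $n\geq2$, then this restriction is a
quism in arity $n$ by Lemma \ref{Kunneth}. Hence so is $\phi$.
\end{proof}

The \textbf{weight} of a tree is the number of its vertices of arity $\geq2$.
This grades both $\oDres$ and $\oB$, and $d$ and $\phi$ preserve the weight.
Let $W^p(n)\subset\oDres(n)$ be the span of trees of weight $\geq p$. Then
$W^0(n)=\oDres(n)$ and $W^n(n)=0$. For $n\geq2$, the space $W^2(n)$ is spanned
by exactly those trees of arity $n$ whose vertices all have arity $<n$.

Let $\cI\subset\oDres$ be the ideal generated by $F_{\geq1}\op X_F$. We have
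\begin{equation} \label{Complement}
\oDres=\cI\op\Fr{X_V\op F_0},\qquad \phi(\cI)=0,\qquad d\,\Fr{X_V\op F_0}=0,
\end{equation}
and $\cI\cap W^2(n)=\cI^{<n}(n)$.

From here on, $\oB$ carries the differential $\dd$ induced from $\Fr{X}$.
Consider a colour-preserving operator $\dd$ of degree $-1$ on a $d$-stable,
weight graded subspace of $\oDres$. We call it \textbf{admissible} if
$$\dd^2=0,\qquad \phi\dd=\dd\phi,\qquad
\dd-d\ \text{ strictly raises the weight}.$$
For a derivation of a suboperad, each of these conditions can be checked on
generators.

\begin{lemma} \label{Lifting}
Let $\dd$ be an admissible operator on $W^p(n)$. If $z\in W^p(n)$ satisfies
$\dd z=0$ and $\phi z=0$, then $z=\dd b$ for some $b\in\cI\cap W^p(n)$.
\end{lemma}

\begin{proof}
Suppose $z\in W^q(n)$ with $q\geq p$. We use descending induction on $q$; for
$q\geq n$ we have $z=0$. Let $z_q$ be the weight $q$ component of $z$. The
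weight $q$ components of the two hypotheses are $dz_q=0$ and $\phi z_q=0$. By
Lemma \ref{Principal}, $z_q=db'$ with $b'$ of weight $q$. By
\eqref{Complement}, we may discard the component of $b'$ in $\Fr{X_V\op F_0}$
and so assume $b'\in\cI$. Then $z-\dd b'$ is a $\dd$-cycle in $W^{q+1}(n)$, and
$\phi(z-\dd b')=-\dd\phi b'=0$. The induction hypothesis applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
\emph{The differential.} The first two formulas of the theorem define a
derivation $\dd$ of $\Fr{X_V\op F}$. It is admissible because $(\Fr{X},\dd)$ is
minimal. We extend it to the generators $x_f$ by induction on the arity $n$ of
$x$ and, for fixed $n$, on the degree $j$ of $f$.

Suppose $\dd$ is an admissible derivation of the suboperad generated by $X_V$,
$F$, $X_F(<n)$ and ${\uparrow}X(n)\ot F_{<j}$. Let $x\in X(n)$ and $f\in F_j$.
This suboperad contains $W^2(n)$ and $dx_f$, so we can form
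$$z:=\dd(dx_f).$$
Admissibility and Lemma \ref{Formula} give
$$\dd z=0,\qquad \phi z=\dd\phi\,dx_f=0,\qquad z=(\dd-d)\,dx_f\in W^2(n),$$
the last because $dx_f$ has weight $1$. Lemma \ref{Lifting} with $p=2$ provides
$\omega(x,f)\in\cI^{<n}(n)$, of the same degree and colours as $dx_f$, with
\begin{equation} \label{Tail}
\dd\,\omega(x,f)=-\dd(dx_f).
\end{equation}
Choose it for $x$ and $f$ in homogeneous bases and extend bilinearly. The right
side of \eqref{Tail} is equivariant in $x$. So we may replace $\omega(x,f)$ by
$\frac1{n!}\sum_{\sigma\in\Sigma_n}\omega(x\cdot\sigma^{-1},f)\cdot\sigma$,
which makes $\omega$ equivariant as well. Now put
$$\dd x_f:=dx_f+\omega(x,f).$$
Then $\dd^2x_f=0$ by \eqref{Tail}, $\phi\dd x_f=0=\dd\phi x_f$ by Lemma
\ref{Formula} and \eqref{Complement}, and $(\dd-d)x_f$ has weight $\geq2$. The
extended derivation is thus admissible, and the induction continues.

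\emph{The quism.} Since $\cI\subset\ker\phi$, Lemma \ref{Lifting} with $p=0$
shows that $(\ker\phi,\dd)$ is acyclic. As $\phi$ is surjective,
$\phi:(\oDres,\dd)\to(\oB,\dd)$ is a quism. By Lemma \ref{NormalForm},
$(\phi_\oA)_\ucat:\oB\to\oA_\ucat$ is a quism too, and $\Phi$ is the composite
of these two maps.

\emph{Minimality.} If $\oDres$ is minimal, then so is its dg suboperad
$\oCres$, generated by $F$. Conversely, let $\oCres$ be minimal. For $f\in F$,
every term of $\chir{f}_n$ contains a generator: this is clear for $f\in M$,
and holds for degree reasons when $\dg{f}>0$. Hence all trees in $\cQ(x,f)$ and
$\cP(x,\dd f)$ have at least two vertices. The same is true of $\omega(x,f)$
and $(\dd x)_v$, which have weight $\geq2$.
\end{proof}

\subsection{Discussion} \label{SectionDiscussion}

The differential of $\Fr{X}$ plays no role in Lemmas \ref{Formula} and
\ref{Principal}, and afterwards we only use that it raises the weight. This is
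why nothing is required of the arities and degrees of $X$ beyond
$X(0)=X(1)=0$. That condition bounds the weight in each arity and drives the
inductions; as in \cite{Do}, it excludes operads for unital algebras.

Markl's conjecture, in the form recorded in \cite[Remark 3.16]{Do}, asks that
$\omega(x,f)$ lie in the smaller ideal generated by $X_F(<n)$ only. With
$\Sigma_n$-invariant maps $\chir{-}_n$, this cannot be achieved in general. The
reason is the classical one that the chains on an interval have no diagonal
which is both cocommutative and coassociative. We make no claim about
non-symmetric variants of the conjecture.

\begin{example}
Let $\oA$ be the associative operad. Its minimal resolution has generators
$\mu\in X(2)$ of degree $0$ and $x\in X(3)$ of degree $1$ with
$\dd x=\mu\oo_1\mu-\mu\oo_2\mu$. Let $\ucat$ be the commutative square. Resolve
it by the four edges and a generator $H$ with $\dd H=p-q$, where $p,q$ are the
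two paths of length two. Write $\Delta:=\chir{-}_2$. Invariance and the
equation $\dd\Delta H=p\ot p-q\ot q$ force
$$\Delta H=m\ot H+H\ot m,\qquad m=\tfrac12(p+q).$$

Suppose that $\dd$ is a differential as in Theorem \ref{MAIN} and that all
values of $\omega$ lie in the ideal $\cJ$ generated by $X_F$. Then the
derivation $\delta:=\dd-d$ preserves $\cJ$. Define $\rho:\oDres\to\oDres$
recursively as the identity in arity $1$ and as $(X_V\oo\rho)\pi$ in higher
arities, with $\pi$ from the proof of Lemma \ref{Principal}. By induction on
arity, $\rho$ commutes with $d$ and kills $\cJ$. We omit the colours from the
notation. Since $dx_H=\cP(x,\dd H)+Hx+x\chir{H}_3$, applying $\rho$ to
$$0=\dd^2x_H=\delta\,dx_H+d\omega(x,H)+\delta\omega(x,H)$$
leaves $\rho(H\,\dd x)=(\dd x)\chir{H}_3$, that is,
$$(\mu\oo_1\mu)(\Delta\ot\id)\Delta H-(\mu\oo_2\mu)(\id\ot\Delta)\Delta H
=(\mu\oo_1\mu-\mu\oo_2\mu)\chir{H}_3.$$
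The two trees are independent, so
$(\Delta\ot\id)\Delta H=\chir{H}_3=(\id\ot\Delta)\Delta H$. But $p\ot q\ot H$
has coefficient $0$ on the left and $\frac14$ on the right, a contradiction.
\end{example}

\end{document}
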